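\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{Exact large deviations of the Lyapunov exponent in 2D matrix Langevin dynamics:\\
continued fraction, duality and classification of the closed forms,\\
with applications to one-dimensional Anderson Localization models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the 2D matrix Langevin dynamics driven by any number of white noises, the large deviations of the finite-time Lyapunov exponent are governed by the leading eigenvalue $\mu(k)$ of a tilted generator. We show that this generator is tridiagonal in a suitable basis as soon as the diffusion coefficient $D(R)$ of the Riccati process has a non-real zero. This gives $\mu(k)$ for all real $k$, jointly with the statistics of the winding angle, as the largest root of an explicit scalar continued fraction. It also gives a finite-time duality that exchanges $k$ with a parameter of the drift. We then classify the closed forms among all irreducible traceless models: $\mu(k)$ is algebraic if and only if the Riccati force $F(R)$ is an integer multiple of $D'(R)$ at some non-real zero of $D(R)$. In every other case, the analytic continuation of $\mu(k)$ has singularities outside every disc. For the Anderson model with both scalar and supersymmetric white-noise potentials, one obtains an infinite family of algebraic non-Gaussian rate functions, while no closed form exists when only one of the two potentials is present.
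\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponent of a long product of random matrices is self-averaging, but its finite-size fluctuations control the moments of the product and the transport through disordered wires. These fluctuations are encoded in the scaled cumulant generating function $\mu(k)$, also called the generalized or moment Lyapunov exponent \cite{aop,baxendale,vanneste}.

For $2\times2$ matrices close to the identity, the typical value $\mu'(0)$ is known for arbitrary drift and covariance, and its form depends on the zeros of the diffusion coefficient of the Riccati variable \cite{cltt}. The spectral problem for the whole function $\mu(k)$ in this limit was written in \cite{texier}, where its general solution was left open. The results available for Gaussian noise concern the first cumulants, the even integer values of $k$, and various asymptotic regimes \cite{titov,zillmer,ramola,flrt,texier,ctt}. For the dynamics with a single noise, Monthus \cite{monthus} related the tilted generator to the large deviations at level 2.5, expressed the first four cumulants as nested integrals, and observed that the whole function is usually out of reach. An exact secular equation is known for Cauchy disorder \cite{cauchy}, while recent exact results for multichannel wires deal mainly with the density of states and the Lyapunov spectrum \cite{fld,grabsch}.

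In the present paper, we compute the whole function $\mu(k)$ for every model whose diffusion coefficient has a non-real zero, which is the generic situation with two or more noises. We then decide exactly when $\mu(k)$ has a closed form. This second result covers all irreducible traceless models, including the two Anderson models of \cite{monthus}.

Several ingredients come from other fields. Quadratic elements of $sl(2)$ are Heun operators \cite{turbiner}, whose Floquet solutions obey three-term recurrences (see \cite{lisovyy} and references therein). Finite invariant blocks are the basis of quasi-exact solvability \cite{qes}. The fact that an algebraic eigenvalue can differ from the true ground state by an exponentially small amount was analyzed in \cite{cheshire} for the double sine-Gordon potential. Infinite families of branch points of eigenvalues go back to \cite{benderwu}. The new points are the probabilistic solution and, above all, the proof that the list of closed forms is complete.

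The paper is organized as follows. Section \ref{sec_model} introduces the dynamics and its tilted generator. Section \ref{sec_exact} contains the exact solution, the duality and the closed forms. The classification is stated in section \ref{sec_class} and proved there for non-degenerate noise. Section \ref{sec_anderson} is devoted to Anderson Localization models and completes the proof. Section \ref{sec_conclusion} gives our conclusions, and two Appendices contain the analytic estimates.

\section{Tilted generator for the two-dimensional matrix Langevin dynamics}
\label{sec_model}

In this section, we define the model in subsection \ref{sub_ric} and the generating function in subsection \ref{sub_gen}. The spectral properties needed later are collected in subsection \ref{sub_spec}.

\subsection{Langevin dynamics with several noises and Riccati variable $R=y_2/y_1$}
\label{sub_ric}

The real vector $y=(y_1,y_2)$ evolves in the Stratonovich sense according to
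\begin{equation}
\dot y=\Big(M+\sum_{j=1}^J\eta_j(t)W_j\Big)y,\qquad
\langle\eta_i(t)\eta_j(t')\rangle=\delta_{ij}\delta(t-t').
\label{model}
\end{equation}
The model of \cite{monthus} is the case $J=1$. The real matrices $M$ and $W_j$ are traceless (traces are restored at the end of subsection \ref{sub_cf}). We always assume that the model is \emph{irreducible}: the $W_j$ are not all zero, and $M,W_1,\dots,W_J$ have no common real eigenvector. This only excludes the deterministic and the triangular dynamics.

To a traceless matrix $V$ we associate the polynomial $b_V(R)=V_{21}-2V_{11}R-V_{12}R^2$. The Riccati process then has the drift $a$, the diffusion coefficient $D$ and the Fokker-Planck force $F$ given by
\begin{equation}
a=b_M,\qquad D=\frac12\sum_jb_{W_j}^2,\qquad F=a-\frac{D'}2 .
\end{equation}
The quartic $D$ has four zeros, counting $R=\infty$ when its degree drops. Its real zeros, including $\infty$, are the common eigendirections of the $W_j$. A change of basis acts on $R$ by a M\"obius map and leaves the form $a\,dR/D$ invariant.

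\subsection{Generating function for the Lyapunov exponent and the winding angle}
\label{sub_gen}

Write $y_1+iy_2=|y|e^{i\theta}$ with $\theta(t)$ continuous and $|y(0)|=1$. The finite-time Lyapunov exponent is $\lambda_T=T^{-1}\ln|y(T)|$. On continuous $\pi$-periodic functions, we introduce the semigroup
\begin{equation}
P_tf(\theta_0)=\big\langle|y(t)|^k\,e^{s(\theta(t)-\theta_0)}f(\theta(t))\big\rangle .
\end{equation}
For real $k$ and $s$, its growth rate is
\begin{equation}
\mu(k,s)=\lim_{T\to\infty}\frac1T\ln\max_{\theta_0}P_T1(\theta_0),\qquad \mu(k)\equiv\mu(k,0).
\end{equation}
The parameter $s$ is always real. It is conjugate to the winding angle, which counts the nodes of the wavefunction in Anderson models. We use the notations
\begin{equation}
\ell=\frac k2,\qquad \kappa=\frac{k+1}2,\qquad \chi=\kappa^2-\frac14=\frac{k(k+2)}4,
\end{equation}
and, for a traceless matrix $V$,
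\begin{equation}
\omega_V=\frac{V_{21}-V_{12}}2,\qquad \beta_V=V_{11}+i\,\frac{V_{12}+V_{21}}2,\qquad
\hat b_V(\theta)=\omega_V+\Im(\beta_Ve^{-2i\theta}).
\end{equation}
The flow $\dot y=Vy$ gives $\dot\theta=\hat b_V$ and $\frac d{dt}\ln|y|=-\hat b_V'/2$. So the generator of $P_t$ is
\begin{equation}
L=X_M+\frac12\sum_jX_{W_j}^2,\qquad X_V=\hat b_V(\partial_\theta+s)-\ell\,\hat b_V' .
\label{gen}
\end{equation}
On the Fourier modes $e_n=e^{2in\theta}$ one has, for $s=0$,
\begin{equation}
X_Ve_n=2i\omega_Vn\,e_n+\beta_V(\ell+n)\,e_{n-1}+\bar\beta_V(\ell-n)\,e_{n+1}.
\label{xv}
\end{equation}
For $s\ne0$, one replaces $n$ by $n-is/2$ in the coefficients. The angular drift and diffusion coefficient are denoted $\hat a=\hat b_M$ and $\hat D=\frac12\sum_j\hat b_{W_j}^2$.

\subsection{Spectral properties of the tilted generator}
\label{sub_spec}

The following facts are essentially known \cite{aop,baxendale}. We recall the arguments because complex values of $k$ will be needed.

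At a zero of $\hat D$, irreducibility gives $\hat a\neq0$, and a non-zero function $\hat b_{W_j}$ vanishes there to order at most two. Its first or second Lie bracket with the drift is therefore non-zero, so H\"ormander's theorem \cite{hormander} applies. In particular the untilted semigroup $P^0_t$ has a smooth kernel and is compact.

The It\^o coefficients of $\ln|y|$ and $\theta$ are bounded. Hence $P_t$ is entire in $k$, and $\|P_\varepsilon-P^0_\varepsilon\|\to0$ as $\varepsilon\to0$. So $P_t$ is the norm limit of the compact operators $P_{t-\varepsilon}P^0_\varepsilon$. Using also $\big||y|^k\big|=|y|^{\Re k}$ and the Krein-Rutman theorem, one obtains:

(S1) For all complex $k$, the generator $L$ has a compact resolvent, holomorphic in $k$. Its eigenvalues have real part at most $\mu(\Re k,s)$.

(S2) For real $k$, the number $\mu(k,s)$ is an eigenvalue with a non-negative eigenfunction, and $|\mu(k)|\le C(1+k^2)$. Moreover $f$ is smooth whenever $(z-L)f$ is smooth.

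(S3) If $D$ has at most one real zero, every arc can be reached from every angle. The leading eigenvalue is then simple and its eigenfunction is strictly positive. So $P_T1$ lies between two positive multiples of $e^{T\mu}$ for every initial direction, and $\mu$ is analytic for real $(k,s)$. By the G\"artner-Ellis theorem, the rate function $I(\lambda)$ of $\lambda_T$ is the Legendre transform of $\mu(k)$.

\section{Exact solution when the diffusion coefficient has a non-real zero}
\label{sec_exact}

In this section, $D$ has a zero $R_*$ with $\Im R_*>0$, so that (S3) applies. The generator is made tridiagonal in subsection \ref{sub_tri} and solved in subsection \ref{sub_cf}. The symmetries are derived in subsection \ref{sub_dual} and the closed forms in subsection \ref{sub_closed}.

\subsection{Basis where the tilted generator is tridiagonal}
\label{sub_tri}

The change of basis $y_2\to(y_2-y_1\Re R_*)/\Im R_*$ moves the zero to $R=i$. Since $b_V(i)=-2i\beta_V$, the equation $D(i)=0$ reads
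\begin{equation}
\sum_j\beta_{W_j}^2=0 .
\label{null}
\end{equation}
In this basis, the model is described by the parameters
\begin{equation}
\omega=\omega_M,\quad \beta=\beta_M,\quad \Gamma=\sum_j|\beta_{W_j}|^2,\quad
A=\Gamma+2\sum_j\omega_{W_j}^2,\quad B=2i\sum_j\omega_{W_j}\beta_{W_j}.
\label{param}
\end{equation}
One finds $\hat D=\frac A4-\frac12\Re(Be^{-2i\theta})$. So $2|B|\le A$, with equality exactly when $D$ has a real zero. One also finds $a(i)=-2i\beta$ and $D'(i)=-2iB$. For $B\neq0$, the ratio
\begin{equation}
\zeta\equiv\frac\beta B=\frac{a(R_*)}{D'(R_*)}\equiv\xi+i\upsilon
\label{zeta}
\end{equation}
is thus the residue of the invariant form $a\,dR/D$ at $R_*$.

When Eq. \ref{xv} is inserted into Eq. \ref{gen}, the coefficients of $e_{n\pm2}$ are proportional to the sum in Eq. \ref{null} or to its conjugate, so they vanish. For $s=0$, what remains is
\begin{equation}
Le_n=\big[\Gamma\chi-An^2+2i\omega n\big]e_n
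+(\ell+n)\big[\beta+B(n-\tfrac12)\big]e_{n-1}
+(\ell-n)\big[\bar\beta-\bar B(n+\tfrac12)\big]e_{n+1}.
\label{tri}
\end{equation}
For general $s$, the diagonal elements $\delta_n=L_{n,n}$ and the products $p_n=L_{n,n+1}L_{n+1,n}$ are
\begin{eqnarray}
\delta_n&=&\Gamma\chi-A\big(n-\tfrac{is}2\big)^2+2i\omega\big(n-\tfrac{is}2\big),\nonumber\\
p_n&=&(\kappa^2-m_n^2)(\beta+Bm_n)(\bar\beta-\bar Bm_n),\qquad m_n\equiv n+\tfrac12-\tfrac{is}2 .
\label{dp}
\end{eqnarray}
For real $k$ they satisfy $\delta_{-n}=\overline{\delta_n}$ and $p_{-n-1}=\overline{p_n}$.

\subsection{Continued fraction for the scaled cumulant generating function}
\label{sub_cf}

Let $Z_T(k,s)$ be the average of $P_T1$ over a uniform initial angle in this basis. Its Laplace transform is the element $(0,0)$ of the resolvent of the tridiagonal matrix. We introduce
\begin{equation}
K(z)=\cfrac{p_0}{z-\delta_1-\cfrac{p_1}{z-\delta_2-\cfrac{p_2}{z-\delta_3-\cdots}}}\ .
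\label{cf}
\end{equation}
In Appendix \ref{app_cf}, we prove that this fraction converges to a meromorphic function on the whole plane, and that for large real $z$
\begin{equation}
\int_0^\infty dT\,e^{-zT}Z_T(k,s)=\frac1{z-\delta_0-K(z)-\overline{K(\bar z)}}\ .
\label{laplace}
\end{equation}
By analyticity, Eq. \ref{laplace} holds for all $z>\mu$. By (S3), its left side is finite and positive there, and diverges as $z\downarrow\mu$. This proves the first main result.

\medskip
\noindent{\bf Exact solution.} \emph{If $D$ has a non-real zero, then for all real $k$ and $s$, the function $\mu(k,s)$ is the largest real solution $z$ of}
\begin{equation}
z=\delta_0+2\Re K(z).
\label{secular}
\end{equation}

For a single noise, this covers all the models with $\det W>0$, for which $\Gamma=B=0$.

Traces can now be restored. If $M$ is replaced by $M+\tau_0{\bf1}$ and $W_j$ by $W_j+\tau_j{\bf1}$, the operators $X$ in Eq. \ref{gen} are shifted by the constants $k\tau_0$ and $k\tau_j$. So one solves Eq. \ref{secular} with the drift $M+k\sum_j\tau_jW_j$, and adds $k\tau_0+\frac{k^2}2\sum_j\tau_j^2$ to the result.

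\subsection{Gallavotti-Cohen symmetry and duality at finite time}
\label{sub_dual}

By Eq. \ref{laplace}, the function $Z_T$ depends only on the $\delta_n$ and the $p_n$. They are even in $\kappa$, so the symmetry $k\to-2-k$ of \cite{vanneste} holds at every time: $Z_T(k,s)=Z_T(-2-k,s)$.

For $B\ne0$ there is a second symmetry, which is visible in the form
\begin{equation}
p_n=|B|^2\big[\kappa^2-m_n^2\big]\big[\xi^2-(m_n+i\upsilon)^2\big].
\end{equation}
Keep the noise fixed and consider the substitution
\begin{equation}
(\kappa,\ s,\ \zeta,\ \omega)\longrightarrow(\xi,\ s-2\upsilon,\ \kappa-i\upsilon,\ \omega+A\upsilon).
\end{equation}
It exchanges the two brackets of $p_n$, and it lowers all the $\delta_n$ by the same constant. Therefore
\begin{equation}
Z_T(\kappa,s\,|\,\xi+i\upsilon,\omega)=e^{T[\Gamma(\kappa^2-\xi^2)+A\upsilon^2+2\omega\upsilon]}\,
Z_T(\xi,s-2\upsilon\,|\,\kappa-i\upsilon,\omega+A\upsilon).
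\label{duality}
\end{equation}
For real $\zeta$, this duality simply exchanges the order $\kappa$ of the moment with the drift parameter $\zeta$.

\subsection{Closed forms valid for all real $k$}
\label{sub_closed}

From now on $s=0$. For even $k\geq0$, the fraction terminates because $\kappa^2-m_n^2$ vanishes at $n=\ell$. This is the familiar closure of the even moments. The dual mechanism makes the fraction terminate for all $k$ at once. It occurs when $\beta=(N+\frac12)B$ with $N$ an integer, i.e. when
\begin{equation}
D(R_*)=0\quad{\rm and}\quad F(R_*)=N\,D'(R_*)\quad\hbox{for some non-real $R_*$ and some integer $N$.}
\label{cond}
\end{equation}
The integers $N$ and $-1-N$ give the same $p_n$. For $N\ge0$ one has $p_N=0$, so $\mu(k)$ is a root of a polynomial of degree $2N+1$ whose coefficients are polynomials in $\chi$.

For $N=0$, and for the isotropic models $B=\beta=0$, one recovers the Gaussian law of single parameter scaling, $\mu=\Gamma\chi$. The cases $N\ge1$ with $B\neq0$ are not Gaussian. For $N=1$ one has $p_0=2|B|^2\chi$, and $v=\mu-\Gamma\chi$ satisfies
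\begin{equation}
v\big[(v+A)^2+4\omega^2\big]=4|B|^2\chi\,(v+A).
\label{cubic}
\end{equation}
Here $\chi$ is a rational function of $v$, so the whole rate function is explicit in parametric form:
\begin{equation}
k=-1\pm\sqrt{1+4\chi(v)},\qquad \lambda=\frac{k+1}2\Big(\Gamma+\frac1{\chi'(v)}\Big),\qquad I=k\lambda-\Gamma\chi(v)-v .
\end{equation}
For $\omega=0$, the solution reduces to $\mu=\Gamma\chi-\frac A2+\sqrt{\frac{A^2}4+4|B|^2\chi}$.

\section{Classification of the closed forms}
\label{sec_class}

In this section, we show that Eq. \ref{cond} is also necessary. The statement is given in subsection \ref{sub_stat} and the method in subsection \ref{sub_cont}. Subsections \ref{sub_ham} to \ref{sub_simple} treat the case where $D$ has no real zero. The remaining case is treated in section \ref{sec_anderson}.

\subsection{Statement of the result}
\label{sub_stat}

\noindent{\bf Classification.} \emph{For every irreducible traceless model of the form of Eq. \ref{model}, the following properties are equivalent.}

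(a) \emph{The condition of Eq. \ref{cond} holds.}

(b) \emph{There is a non-zero polynomial $\Pi$ such that $\Pi(k,\mu(k))=0$ for all real $k$.}

(c) \emph{For some $r_0$, the restriction of $\mu$ to real $\kappa>r_0$ can be continued analytically along every path in the region $|\kappa|>r_0$.}

\medskip
Property (c) holds for every solution of a linear differential equation with polynomial coefficients. So when Eq. \ref{cond} fails, $\mu(k)$ is neither algebraic nor a solution of such an equation.

For a single noise, all the zeros of $D=b_W^2/2$ are multiple. Eq. \ref{cond} then means that $M$ is proportional to $W$ and that $\det W>0$, in which case the dynamics is a rotation. Thus \emph{with a single noise, $\mu(k)$ is algebraic only when it vanishes identically.}

We have proved that (a) implies (b). Property (b) implies (c) because $\mu$ is continuous and an algebraic function has finitely many singular points. It remains to deduce (a) from (c).

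\subsection{Analytic continuation of the leading eigenvalue around infinity}
\label{sub_cont}

Assume (c). The continuation $\tilde\mu(\kappa)$ is holomorphic on the logarithmic surface $\kappa=re^{i\varphi}$, with $r>r_0$ and $\varphi\in\mathbb R$.

For large fixed $z$, the number $\tilde\mu$ is an eigenvalue of $L$ if and only if $1$ is an eigenvalue of the compact operator $(z-\tilde\mu)(z-L)^{-1}$. By the analytic Fredholm theorem, this happens either on a discrete set of $\kappa$ or everywhere. It happens on the real axis, so by (S1)
\begin{equation}
\tilde\mu(\kappa)\ \hbox{is an eigenvalue of $L$ at $k=2\kappa-1$},\qquad \Re\tilde\mu(\kappa)\le\mu(\Re k).
\label{ridge}
\end{equation}
In particular $\Re\tilde\mu\le Cr^2$. We apply the Borel-Carath\'eodory inequality along a finite chain of discs of radius $r/2$ centered on the circle $|\kappa|=r$. This gives $\tilde\mu=O(r^2)$ in every sector $|\varphi|\le\Phi$.

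Let $u$ be any function that is holomorphic on this surface for large $r$ and is $O(r^2)$ in every sector. The following three properties are proved in Appendix \ref{app_pl}.

(P1) If $u(\ell+\frac12)=O(\ell^\rho)$ along the positive integers $\ell$, with $0\le\rho\le2$, then $u=O(r^{\rho+\varepsilon})$ in every sector, for every $\varepsilon>0$.

(P2) If $u(\ell+\frac12)=O(e^{-c\ell})$ along the positive integers, with $c>0$, then $u\equiv0$.

(P3) If $cr^\rho\le u(r)\le Cr^\rho$ for large real $r$, with $c>0$ and $0<\rho\leq2$, then $\cos(\rho\varphi)\Re u(re^{i\varphi})$ is unbounded above on every ray where $\cos(\rho\varphi)\ne0$.

The strategy is as follows. Fractional powers in the behavior of $\mu$ at large $k$ are excluded by (P3) and Eq. \ref{ridge}. Otherwise (P1) carries this behavior to negative $\kappa$, where it must match an excited level, and this quantizes one parameter. An algebraic eigenvalue then exists exponentially close to $\mu$, and (P2) forces the two to coincide.

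\subsection{Quantum Hamiltonian when $D$ has no real zero}
\label{sub_ham}

In the basis of subsection \ref{sub_tri}, the generator of Eq. \ref{tri} reads
\begin{equation}
L=\hat D\,\partial_\theta^2+\big[\hat a+(1-\kappa)\hat D'\big]\partial_\theta+\Gamma\chi-\ell\Big(\hat a'+\frac{\hat D''}2\Big).
\label{ode}
\end{equation}
Since $\hat D>0$, we can set $\psi=e^{S}f$ with $S'=(\hat a-\kappa\hat D')/(2\hat D)$. This transforms $L$ into $\Gamma\chi-H$, where
\begin{equation}
H=-\partial_\theta\hat D\partial_\theta+Q,\qquad Q=\frac{(\kappa\hat D'-\hat a)^2}{4\hat D}+\kappa\hat a'-\frac{\hat D''}4 .
\end{equation}
Periodicity of $f$ becomes $\psi(\theta+\pi)=e^\alpha\psi(\theta)$, where $\alpha=\int_0^\pi d\theta\,\hat a/(2\hat D)$ does not depend on $\kappa$.

For real $\kappa$, let ${\cal E}_0\le{\cal E}_1\le\dots$ be the eigenvalues of the self-adjoint operator $H$ with periodic boundary conditions. The number ${\cal E}_*=\Gamma\chi-\mu$ satisfies
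\begin{equation}
{\cal E}_0-C\le{\cal E}_*\le{\cal E}_0 .
\label{sandwich}
\end{equation}
The upper bound follows from Sturm's comparison theorem, since $H\psi={\cal E}_*\psi$ has a positive solution on the whole line. For the lower bound, write $\psi=e^{\alpha\theta/\pi}h$ with $h$ periodic. An integration by parts gives ${\cal E}_*\int h^2=\int(\hat Dh'^2+Qh^2)-(\alpha/\pi)^2\int\hat Dh^2$.

We will use the harmonic approximation \cite{simon,helffer} in the following form. Consider $-\partial_x^2+\kappa^2V_2+\kappa V_1+V_0$ on a circle, with smooth coefficients, where $V_2\ge0$ has finitely many zeros $x_i$, all non-degenerate. As $\kappa\to\pm\infty$, its $j$-th eigenvalue is $\gamma_j|\kappa|+O(|\kappa|^{4/5})$. Here the $\gamma_j$ are the numbers $(2N+1)\sqrt{V_2''(x_i)/2}\pm V_1(x_i)$, with $N\ge0$, in increasing order. The variable $dx=d\theta/\sqrt{\hat D}$ brings $H$ to this form.

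\subsection{Case of a double complex zero: $B=0$}

Suppose that $\beta\ne0$. Here $H=-\frac A4\partial_\theta^2+\kappa\hat a'+O(1)$, and $\hat a'$ has the non-degenerate minimum $-2|\beta|$. The harmonic approximation with the large parameter $\sqrt\kappa$, together with Eq. \ref{sandwich}, shows that
\begin{equation}
u=\Gamma\chi+2|\beta|\kappa-\tilde\mu
\end{equation}
behaves on the positive axis as a positive multiple of $\sqrt\kappa$.

For imaginary $\kappa$, the operator $L-\Gamma\chi=\frac A4\partial_\theta^2+(\hat a\partial_\theta+\frac12\hat a')-\kappa\hat a'$ is the sum of a non-positive operator and of two antisymmetric ones. So Eq. \ref{ridge} gives $\Re u\ge0$ on the ray $\varphi=3\pi/2$. This contradicts (P3) with $\rho=1/2$, because $\cos(3\pi/4)<0$. Hence $\beta=0$, and Eq. \ref{cond} holds.

\subsection{Case of simple complex zeros: $0<2|B|<A$}
\label{sub_simple}

\subsubsection{Quantization of $\Re\zeta$}

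The wells of $Q$ are the two zeros of $\hat D'$, where $|\hat D''|=2|B|$ and $\hat a'=\mp2|B|\xi$. For both signs of $\kappa$, the harmonic levels $\gamma_j$ are therefore
\begin{equation}
2|B|\big(N+\tfrac12\pm\xi\big),\qquad N=0,1,2,\dots
\label{levels}
\end{equation}

These levels do not depend on the boundary condition, in the following sense. Suppose that $H\psi={\cal E}\psi$ with $\Re{\cal E}\le C|\kappa|$, and that $\psi$ has a fixed non-zero Floquet multiplier. Then
\begin{equation}
\min_j|{\cal E}-{\cal E}_j|=O(e^{-c|\kappa|}).
\label{agmon}
\end{equation}
Indeed, on a closed interval ${\cal J}$ where $\hat D'\ne0$, one has $(\hat D(|\psi|^2)')'\ge2\hat D|\psi'|^2+c\kappa^2|\psi|^2$. By comparison with hyperbolic cosines, $\psi$ and $\psi'$ are exponentially small on the middle third of ${\cal J}$, relative to the $L^2$ norm of $\psi$ on ${\cal J}$. Cutting $\psi$ off in the middle thirds of ${\cal J}$ and ${\cal J}+\pi$ produces a periodic function with exponentially small relative residual. The spectral theorem then gives Eq. \ref{agmon}.

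Eqs \ref{sandwich}, \ref{levels} and \ref{agmon} yield ${\cal E}_*={\cal E}_0+O(e^{-c\kappa})$ and
\begin{equation}
\mu=\Gamma\kappa^2+2|B|\big(|\xi|-\tfrac12\big)\kappa+O(\kappa^{4/5}).
\end{equation}
By (P1), this expansion remains valid at $\kappa=re^{i\pi}$, with an error $o(r)$. There, the eigenvalue $\tilde\mu$ of $L$ corresponds to ${\cal E}=2|B|(|\xi|-\frac12)r+o(r)$. By Eqs \ref{levels} and \ref{agmon}, one must have $|\xi|-\frac12=N+\frac12\pm|\xi|$ for some $N\ge0$. Only the lower sign is possible, so $2|\xi|$ is a positive integer.

\subsubsection{Comparison with an algebraic eigenvalue}

Let $\zeta_1$ and $\zeta_2$ be the residues of $a\,dR/D$ at the two zeros in the upper half-plane, with imaginary parts $\upsilon_1$ and $\upsilon_2$. The four residues add up to zero, so $\Re\zeta_2=-\Re\zeta_1$, and
\begin{equation}
2\alpha=\int_{-\infty}^{+\infty}dR\,\frac aD=-2\pi(\upsilon_1+\upsilon_2).
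\label{affinity}
\end{equation}
We label the zeros so that $\xi=\Re\zeta_1>0$, we place the first one at $R=i$, and we set ${\cal N}=2\xi$.

Eq. \ref{tri} also holds for complex $n$, with $L$ acting as a differential operator. The ${\cal N}$ functions $e_n$ with $n=\frac12-\zeta_1+j$ and $0\le j<{\cal N}$ span an invariant space, because the lowering and raising coefficients are $(\ell+n)Bj$ and $(\ell-n)\bar B({\cal N}-1-j)$. On this space, $L-\Gamma\chi$ is the sum of a constant matrix and of $\kappa$ times a Sylvester-Kac matrix, whose eigenvalues $|B|({\cal N}-1-2j)$ are simple. So $L$ has on this space an eigenvalue
\begin{equation}
\mu_{\rm alg}=\Gamma\kappa^2+|B|({\cal N}-1)\kappa+O(1),
\end{equation}
which is holomorphic for large $|\kappa|$. Its eigenfunction has the Floquet multiplier $(-1)^{{\cal N}-1}e^{2\pi\upsilon_1}$.

The lowest level in Eq. \ref{levels} is simple because $\xi\neq0$. So Eq. \ref{agmon} places $\Gamma\chi-\mu_{\rm alg}$ exponentially close to ${\cal E}_0$. Hence $\mu-\mu_{\rm alg}=O(e^{-c\kappa})$, and (P2) gives $\mu=\mu_{\rm alg}$ for large $\kappa$.

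The equation $Lf=\mu f$ has a periodic solution. By Eq. \ref{ode}, the product of its two Floquet multipliers is $e^{-2\alpha}$, so these multipliers are $1$ and $e^{-2\alpha}$. With Eq. \ref{affinity}, we conclude that
\begin{equation}
(-1)^{{\cal N}-1}e^{2\pi\upsilon_1}\in\big\{1,\ e^{2\pi(\upsilon_1+\upsilon_2)}\big\}.
\end{equation}
So ${\cal N}$ is odd, and either $\upsilon_1=0$ or $\upsilon_2=0$. One of the two residues is thus half an odd integer, which is Eq. \ref{cond}.

\section{Application to Anderson Localization with scalar and supersymmetric potentials}
\label{sec_anderson}

In this section, we show in subsection \ref{sub_mixed} that every model where $D$ has a real zero is an Anderson model. We give its solution in subsection \ref{sub_mixedsol}, and we complete the classification in subsections \ref{sub_halperin} and \ref{sub_susy}.

\subsection{Corresponding two-dimensional matrix Langevin dynamics}
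\label{sub_mixed}

The model of \cite{hagendorf} contains both of the random potentials considered in \cite{monthus}:
\begin{equation}
E\psi=-\psi''+\big[w^2+w'+\sigma\eta_2\big]\psi,\qquad w=\nu g^2+g\eta_1,\qquad g,\sigma\ge0 .
\label{schrodinger}
\end{equation}
With $y_1=\psi$ and $y_2=\psi'-w\psi$, it takes the form of Eq. \ref{model} with
\begin{equation}
M=\begin{pmatrix}\nu g^2&1\\-E&-\nu g^2\end{pmatrix},\qquad
W_1=\begin{pmatrix}g&0\\0&-g\end{pmatrix},\qquad
W_2=\begin{pmatrix}0&0\\\sigma&0\end{pmatrix}.
\label{mixed}
\end{equation}
The Halperin model is $g=0$. The supersymmetric model is $\sigma=0$, and it is irreducible for $E\ne0$.

Conversely, suppose that $D$ has a real zero, and move it to $R=\infty$. All the $W_j$ are then lower triangular. After an orthogonal transformation of the noises, at most two of them are non-zero and only $W_1$ has a diagonal part. A translation of $R$ makes $W_1$ diagonal if this part is non-zero. If it is zero, the noise reduces to $W_2$, and a translation of $R$ removes the diagonal of $M$. Finally $M_{12}\ne0$ by irreducibility, and a rescaling of $y_2$ sets $M_{12}=1$. So Eq. \ref{mixed} is the general model with a real zero.

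\subsection{Exact solution when both potentials are present}
\label{sub_mixedsol}

For $g>0$ one has $D=2g^2(R^2+\epsilon^2)$ with $\epsilon=\sigma/(2g)$. For $\sigma>0$, Eq. \ref{secular} therefore applies at every energy, with $R_*=i\epsilon$ and
\begin{equation}
\Gamma=2g^2,\quad A=4g^2,\quad B=-2g^2,\quad \omega=-\frac{E+\epsilon^2}{2\epsilon},\quad
\zeta=-\frac\nu2+i\,\frac{E-\epsilon^2}{4g^2\epsilon}.
\end{equation}
The condition of Eq. \ref{cond} becomes
\begin{equation}
g>0,\qquad\sigma>0,\qquad E=\frac{\sigma^2}{4g^2},\qquad \nu\ \hbox{an odd integer}.
\label{condmixed}
\end{equation}
At this energy, $|\nu|=1$ gives $\mu=g^2k(k+2)/2$. For $|\nu|=3$, Eq. \ref{cubic} gives $\mu=2g^2\chi+v$ with
\begin{equation}
v\big[(v+4g^2)^2+4E\big]=16g^4\chi\,(v+4g^2).
\end{equation}
The first two cumulants are then
\begin{equation}
\mu'(0)=g^2+\frac{8g^6}{E+4g^4},\qquad \mu''(0)=\mu'(0)+\frac{32g^{10}(E-4g^4)}{(E+4g^4)^3}.
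\end{equation}

The Halperin model, and the supersymmetric model with $E>0$, are limits of this solution. In both cases the angle winds around the ring, so the leading eigenfunction $h$ is smooth and strictly positive. Adding the missing noise changes $L$ by some $\Delta L$, and it changes $\mu(k)$ by at most $\max|\Delta L\,h|/h$. This bound is $O(g^2)$ in the first case and $O(\sigma^2)$ in the second.

\subsection{Absence of closed form for the Halperin model $g=0$}
\label{sub_halperin}

For large $k$, use the coordinates $(k^{1/3}y_1,y_2)$. The drift is then $O(k^{1/3})$ and the noise matrix is $O(k^{-1/3})$. So $\mu(k)\le\max L1=O(k^{4/3})$.

For a lower bound, we keep only the trajectories that stay in an interval $R_0<R<2R_0$. The generator is then conjugate to $\frac{\sigma^2}2\partial_R^2-\frac{(E+R^2)^2}{2\sigma^2}+(k+1)R$ with Dirichlet conditions. Hence
\begin{equation}
\mu(k)\ge(k+1)R_0-\frac{(|E|+4R_0^2)^2}{2\sigma^2}-\frac{\pi^2\sigma^2}{2R_0^2}.
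\end{equation}
Taking for $R_0$ a small multiple of $k^{1/3}$ gives $\mu(k)\ge ck^{4/3}$.

If (c) held, then (P3) with $\rho=4/3$ would make $\Re\tilde\mu$ unbounded above on the ray $\varphi=3\pi/2$. But on this ray, Eq. \ref{ridge} gives $\Re\tilde\mu\le\mu(-1)$. So (c) fails at every energy.

\subsection{Necessity of Eq. \ref{condmixed} for $g>0$}
\label{sub_susy}

We assume (c) and choose units where $2g^2=1$. Throughout this subsection, $k=2\ell$ is a large even integer.

\subsubsection{Spectrum on polynomials}

Writing $|y|^kf(\theta)=|y_1|^kP(R)$, the generator acts on $P$ as
\begin{equation}
L=(R^2+\epsilon^2)\partial_R^2+\big[(1-k-\nu)R-R^2-E\big]\partial_R+kR+\ell^2+\nu\ell .
\label{LR}
\end{equation}
It preserves the polynomials of degree at most $k$, since
\begin{equation}
LR^n=d_nR^n+(k-n)R^{n+1}-EnR^{n-1}+\epsilon^2n(n-1)R^{n-2},\qquad d_n=(\ell-n)^2+\nu(\ell-n).
\label{mono}
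\end{equation}
This space contains the function $f=1$, so $\mu(k)$ is the largest real part of the eigenvalues of this matrix. As a check, at $k=2$ both Eq. \ref{mono} and Eq. \ref{secular} lead to $z^3-2z^2+(4E+1-\nu^2)z-4E-4\epsilon^2=0$.

We use the rescaled basis $w_nR^n$, with $w_n=[k!/(k-n)!]^{1/3}(n!)^{-2/3}$. In terms of $u_n=(k-n)(n+1)$, the off-diagonal elements become
\begin{equation}
L_{n+1,n}=u_n^{2/3},\qquad L_{n,n+1}=-Eu_n^{1/3},\qquad L_{n,n+2}=\epsilon^2(u_nu_{n+1})^{1/3}.
\end{equation}
Transposition combined with $n\to k-n$ changes only the sign of $\nu$. The spectrum is thus even in $\nu$, and we may use the matrix with $\nu\ge0$.

With $j=\min(n,k-n)$, one has $d_n=\ell^2-j(2\ell-j)\pm\nu(\ell-j)$. The Gershgorin disc of column $n$ has a radius at most $C[(j+1)\ell]^{2/3}$. So every eigenvalue with real part larger than $\ell^2-C'\ell$ has the form
\begin{equation}
\ell^2+(\pm\nu-2j)\ell+O(\ell^{2/3}),\qquad j\ge0\ \hbox{bounded}.
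\label{gersh}
\end{equation}
The highest group of discs is separated from the others, and therefore contains an eigenvalue. So
\begin{equation}
\mu=\kappa^2+(\nu-1)\kappa+O(\kappa^{2/3}).
\label{topgersh}
\end{equation}

\subsubsection{Quantization of $\nu$}

By (P1) and Eq. \ref{topgersh}, at $\kappa=(\ell+\frac12)e^{i\pi}$ one has $\tilde\mu=\ell^2+(2-\nu)\ell+o(\ell)$. This number is an eigenvalue of the generator of order $-2-k$. We claim that it is also an eigenvalue of the matrix of Eq. \ref{mono}.

At order $-2-k$, Eq. \ref{xv} holds with $\ell$ replaced by $-1-\ell$. The smooth functions that contain only the modes $|n|>\ell$ form an invariant subspace. On it, every $X_V$ is antisymmetric for the scalar product in which the $e_n$ are orthogonal with $\|e_n\|^2=(|n|-\ell-1)!/(|n|+\ell)!$. These are the discrete series of \cite{bargmann}. The eigenvalues of $L$ on this subspace thus have non-positive real parts.

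Since $\Re\tilde\mu>0$, it is an eigenvalue on the quotient, which is spanned by the modes $|n|\le\ell$. A diagonal change of basis, with successive ratios $-(\ell+n+1)/(\ell-n)$, turns all the $X_V$ on this quotient into the $X_V$ of order $k$ on the same modes. These modes are the polynomials above, which proves the claim.

Eq. \ref{gersh} now gives $2-\nu=\pm\nu-2j$ for some $j\ge0$. So $\nu$ is a positive integer.

\subsubsection{Comparison with an algebraic eigenvalue}

Eq. \ref{LR} gives
\begin{equation}
e^{-R}L\big(e^RR^j\big)=(d_j+\epsilon^2-E)R^j+(j+1-\nu)R^{j+1}+(2\epsilon^2-E)jR^{j-1}+\epsilon^2j(j-1)R^{j-2}.
\end{equation}
So the functions $e^RR^j$ with $0\le j<\nu$ span an invariant space. On it, $L$ is the sum of $\ell^2+\ell\,{\rm diag}(\nu-2j)$ and of a constant matrix. There is thus an eigenvalue $\mu_{\rm alg}=d_0+O(1)$, holomorphic for large $|\kappa|$. Its eigenfunction is $e^Rh(R)$, where the polynomial $h$ has bounded coefficients and $h(0)=1$.

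The Taylor coefficients of $e^Rh$ are $O(n^\nu/n!)$. Let $P$ be its Taylor polynomial of degree $k$. By Eq. \ref{mono}, the residual $(L-\mu_{\rm alg})P$ contains only $R^{k-1}$ and $R^k$, with coefficients $O(k^{\nu+2}/k!)$. Since $w_0=1$ and $w_{k-1}\ge w_k=(k!)^{-1/3}$, the sum norm of the components in the rescaled basis satisfies
\begin{equation}
\|P\|\ge1,\qquad\|(L-\mu_{\rm alg})P\|=O\big(k^{\nu+2}(k!)^{-2/3}\big).
\end{equation}

On the circle $|z-d_0|=\ell/2$, one has $|z-d_n|\ge c(j+1)\ell$ for all $n$. The Neumann series around the diagonal therefore gives $\|(z-L)^{-1}\|\le C/\ell$ there. This circle encloses a single eigenvalue, which is simple and equal to $\mu$. By the maximum principle, $\|(z-\mu)(z-L)^{-1}\|\le C$ inside the circle. Taking $z=\mu_{\rm alg}$, we obtain
\begin{equation}
|\mu-\mu_{\rm alg}|=O\big(k^{\nu+2}(k!)^{-2/3}\big).
\end{equation}
By (P2), we conclude that $\mu=\mu_{\rm alg}$.

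The differential equation $LP=\mu P$ then has two independent entire solutions, namely a polynomial and $e^Rh$. Their Wronskian ${\cal W}$ is entire and satisfies
\begin{equation}
\frac{{\cal W}'}{\cal W}=1+\frac{(k+\nu-1)R+E-\epsilon^2}{R^2+\epsilon^2}.
\end{equation}
The right side can only have simple poles with integer residues. For $\epsilon=0$ this is impossible, because $E\ne0$. For $\epsilon>0$, the residue at $i\epsilon$ is $\frac{k+\nu-1}2+\frac{E-\epsilon^2}{2i\epsilon}$, so $E=\epsilon^2$ and $\nu$ is odd. This is Eq. \ref{condmixed}, and the proof of the classification is complete.

\section{Conclusion}
\label{sec_conclusion}

A non-real zero of the Riccati diffusion coefficient reduces the large deviations of the 2D matrix Langevin dynamics to a scalar continued fraction. This fraction gives the joint statistics of the Lyapunov exponent and of the winding angle, and it reveals a duality between the order of the moment and the drift. It terminates for all $k$ under the condition of Eq. \ref{cond}, and we have shown that no other irreducible traceless model has an algebraic $\mu(k)$. In particular, the closed forms of the Anderson model require both random potentials.

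Two limitations should be mentioned. For a single noise with $\det W\le0$, the classification applies, but Eq. \ref{secular} is available only through the limits of subsection \ref{sub_mixedsol}. Moreover, the classification does not exclude representations by special functions that have infinitely many singularities.

\appendix

\section{Convergence of the continued fraction}
\label{app_cf}

\subsection{Limit of the truncated resolvents}

For real $k$, each $X_V$ is the sum of an antisymmetric operator and of a bounded real multiplication operator in $L^2(d\theta)$. The anticommutator of these two parts is antisymmetric. So $\Re(f,Lf)\le C\|f\|^2$ for smooth $f$.

Let $\Pi_N$ project on the modes $|n|\le N$, and set $L_N=\Pi_NL\Pi_N$. For real $z>C$, one has $\|(z-L_N)^{-1}\|\le(z-C)^{-1}$. Define $f=(z-L)^{-1}1$ and $f_N=(z-L_N)^{-1}1$ for large real $z$. The function $f$ is smooth by (S2), so
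\begin{equation}
(z-L_N)(\Pi_Nf-f_N)=\Pi_NL(f-\Pi_Nf)\longrightarrow0 .
\end{equation}
Hence $f_N\to f$. The zero mode of $f$ is the left side of Eq. \ref{laplace}. By Gaussian elimination, the zero mode of $f_N$ is its right side with $K$ truncated at depth $N$. The same bound on the modes $1\le n\le N$ shows that the truncated fractions stay bounded for $z>C$.

\subsection{Convergence in the whole complex plane}

We use the uniform parabola theorem \cite{thron}. It states that a continued fraction with unit denominators converges uniformly to a finite value when its numerators lie in a bounded subset of the region
\begin{equation}
|c|-\Re(ce^{-2i\vartheta})\le\tfrac12\cos^2\vartheta,\qquad\hbox{for a fixed }|\vartheta|<\pi/2 .
\label{parabola}
\end{equation}
The tails of Eq. \ref{cf} are equivalent to such fractions, with $c_n=-p_n/[(z-\delta_n)(z-\delta_{n+1})]$.

If $2|B|<A$, then $c_n\to-|B|^2/A^2$, which is interior to the region with $\vartheta=0$. If $2|B|=A$, Eq. \ref{dp} gives
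\begin{equation}
c_n=-\frac14-\frac{i\tau}{2|B|n}+O(n^{-2}),\qquad\tau=\omega+|B|\upsilon .
\end{equation}
The number $\tau$ is the value of $\hat a$ at the zero of $\hat D$, so $\tau\ne0$ by irreducibility. With $\vartheta=-\frac\pi4\,{\rm sign}\,\tau$, the left side of Eq. \ref{parabola} equals $\frac12\cos^2\vartheta-|\tau|/(2|B|n)+O(n^{-2})$.

In both cases Eq. \ref{parabola} holds for large $n$, uniformly for $z$ in compact sets. A sufficiently distant tail therefore converges to a holomorphic function on any given disc, and $K$ is meromorphic.

\section{Three properties of holomorphic functions on the logarithmic surface}
\label{app_pl}

The Phragm\'en-Lindel\"of principle is used as in \cite{titchmarsh}.

\subsection{From the half-integers to the real axis}

For large real $x$, we interpolate $u$ at $q\le x/4$ consecutive half-integers surrounding $x$. The Lebesgue constant of $q$ equally spaced nodes is at most $2^q$. Hermite's remainder formula on the circle of center $x$ and radius $x/2$ then gives
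\begin{equation}
|u(x)|\le2^q\max_{\rm nodes}|u|+Cx^2(4q/x)^q .
\end{equation}
Under the hypothesis of (P1), the choice $q=2$ gives $u(x)=O(x^\rho)$. Under the hypothesis of (P2), the choice $q=\lfloor\varepsilon x\rfloor$ with small $\varepsilon$ gives $u(x)=O(e^{-c'x})$ with $c'>0$.

\subsection{From the real axis to the sectors}

For (P1), we compare $\ln|u|$ on the sector $0\le\varphi\le\Phi$ with the harmonic function $[\rho+(2-\rho)\varphi/\Phi]\ln r$. Their difference is bounded above on the boundary, hence inside. Since $\Phi$ is arbitrary, the exponent is as close to $\rho$ as we wish in any fixed sector. Negative angles are treated in the same way.

For (P2), set $\kappa=z^2$. The function $u/\kappa^2$ is bounded on a half-plane $\Re z\ge z_0$, and it decays faster than any exponential along the real axis. For $t>0$, the Phragm\'en-Lindel\"of principle in the two quadrants shows that $e^{t(z-z_0)}u/\kappa^2$ is bounded. Its modulus is then at most its supremum on the line $\Re z=z_0$, which does not depend on $t$. Letting $t\to\infty$ gives $u\equiv0$.

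For (P3), property (P1) allows us to rotate the contour of the Mellin integral for every $p>\rho$:
\begin{equation}
\int_{r_1}^\infty dr\,r^{-p-1}u(re^{i\varphi})=e^{ip\varphi}\int_{r_1}^\infty dr\,r^{-p-1}u(r)+O(1).
\end{equation}
The term $O(1)$ comes from the arc $r=r_1$ and stays bounded as $p\downarrow\rho$, while the integral on the right tends to $+\infty$. So the real part of the left side, multiplied by $\cos(\rho\varphi)$, tends to $+\infty$. This is impossible if $\cos(\rho\varphi)\Re u(re^{i\varphi})$ is bounded above.

\end{document}
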